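\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\inc}{inc}

\title{NAC-colourings and flexible realisations of graphs\\ with $2n-2$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph has a flexible realisation in the plane with positive edge lengths exactly when it has a NAC-colouring. Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon showed that, among connected graphs with $n$ vertices and at most $2n-3$ edges, only the $2$-trees have no NAC-colouring. They left open the problem of deciding whether a graph with $2n-2$ edges has one.

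We solve this problem. We prove that the connected graphs with at most $2n-2$ edges and no NAC-colouring have bounded treewidth. Consequently, for connected graphs with at most $2n-2$ edges, the existence of a flexible realisation can be decided in linear time.
\end{abstract}

\section{Introduction}

A \emph{realisation} of a graph places its vertices in the plane. It is \emph{quasi-injective} if all edges have positive length, and \emph{flexible} if the vertices can be moved continuously so that the edge lengths stay fixed while some other distance changes. A graph is \emph{flexible} if its generic realisations are flexible, and \emph{rigid} otherwise. Even a rigid graph may have special realisations that move. Grasegger, Legersk\'y and Schicho described when this happens. A \emph{NAC-colouring} is a colouring of the edges with red and blue, using both colours, in which no cycle has exactly one edge of some colour.

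\begin{theorem}[{\cite[Theorem 3.1]{GLS}}]\label{thm:GLS}
A connected graph has a flexible quasi-injective realisation precisely when it has a NAC-colouring.
\end{theorem}

The existence of a NAC-colouring is an NP-complete property \cite{Gar}. La\v{s}tovi\v{c}ka and Legersk\'y \cite{LL} showed that it remains so for graphs with $n$ vertices and at most $(2+\varepsilon)n$ edges. On the other side, a graph with at most $2n-3$ edges is flexible or minimally rigid. Flexible graphs are covered by Theorem~\ref{thm:GLS}, and the minimally rigid case was settled by Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon, using a theorem on stable cuts of Le and Pfender \cite{LP,RR}.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3]{CGHHLN}}]\label{thm:old}
The connected graphs with $n$ vertices, at most $2n-3$ edges and no NAC-colouring are exactly the $2$-trees.
\end{theorem}

This is where the known results stop. The decision problem for $2n-2$ edges is posed in \cite[Section 6]{CGHHLN}, and it is the first of the cases listed as open in \cite{LL}. The proof of Theorem~\ref{thm:old} does not carry over, since no analogue of the Le--Pfender theorem is available for $2n-2$ edges.

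A minimally rigid graph is a $2$-tree exactly when it has treewidth at most two. So Theorem~\ref{thm:old} says that, up to $2n-3$ edges, treewidth greater than two forces a NAC-colouring. Our main result carries this form of the theorem past the minimally rigid edge count.

\begin{theorem}\label{thm:main}
There is a constant $w$ such that every connected graph with $n$ vertices, at most $2n-2$ edges and treewidth greater than $w$ has a NAC-colouring.
\end{theorem}

\begin{corollary}\label{cor:alg}
Given a connected graph with $n$ vertices and at most $2n-2$ edges, one can decide in time $O(n)$ whether it has a NAC-colouring, or equivalently a flexible quasi-injective realisation.
\end{corollary}

The proof is built around certain paths running along triangles, which we call \emph{hoops}. Contracting a hoop removes more than two edges per vertex lost. We show that in a graph with at most $2n-2$ edges and no NAC-colouring, any two disjoint non-adjacent hoops form a cut (Lemma~\ref{lem:pair}). On the other hand, every large set with few neighbours meets a hoop of bounded size (Theorem~\ref{thm:short}). These two facts are incompatible with large treewidth.

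The use of contractions in triangles comes from Chen and Yu \cite{CY}. Contracting along a cycle of the vertex--triangle incidence graph is an idea of Le and Pfender \cite{LP}. The extremal choice in Lemma~\ref{lem:shrink} is modelled on the standard argument for Tutte's non-separating cycles \cite{Tut}.

Section~\ref{sec:prelim} collects the preliminaries. Hoops are introduced in Section~\ref{sec:hoops}, and short ones are found in Section~\ref{sec:short}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a simple graph with vertex set $V$, and $n=|V|$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $N[X]=X\cup N(X)$ and $\partial X=N(V\setminus X)$. We write $e(X)$ for the number of edges with both ends in $X$, and $\inc(X)$ for the number with at least one end in $X$. Components are treated as vertex sets, and $c(H)$ is the number of components of $H$. Two sets are \emph{separated} if they are disjoint and no edge joins them. A \emph{cut} is a set of vertices whose deletion disconnects $G$, and it is \emph{stable} if it spans no edge.

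An edge is a \emph{triangle edge} if it lies in a triangle, and a \emph{bar} otherwise. The third vertex of a triangle containing an edge is an \emph{apex} of that edge.

\subsection{NAC-colourings}

A colouring that uses both colours is a NAC-colouring exactly when all its monochromatic components are induced subgraphs \cite[Lemma 2.4]{GLS}. Label each vertex by its red and its blue component. We see that a NAC-colouring is the same as a colouring arising from \emph{coordinates} $(x,y)$ on the vertices such that the ends of each edge agree in exactly one coordinate, with both kinds of edge occurring.

Most of our colourings come from partitions of $V$: the edges inside parts are blue, and the other edges are red. No cycle then has exactly one red edge, which gives the following.

\begin{lemma}\label{lem:partition}
If the colouring given by a partition of $V$ uses both colours and all its red components are induced, then it is a NAC-colouring.
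\end{lemma}

\subsection{Stable cuts and edge counts}

We need three known facts. A \emph{rigid component} is a maximal rigid subgraph. A rigid graph on $r\ge2$ vertices has at least $2r-3$ edges.

\begin{theorem}\label{thm:known}
Let $G$ be a connected graph.
\begin{enumerate}
\item \textup{\cite[Theorem 4.4]{GLS}} If $G$ has a stable cut, then it has a NAC-colouring.
\item \textup{\cite{CY}, \cite[Corollary 3]{LP}} If $G$ has at most $2n-4$ edges and $x$ is not a cut vertex, then $G$ has a stable cut avoiding $x$.
\item \textup{\cite[Theorem 4.2]{CGHHLN}} If no rigid component contains both $u$ and $v$, then there is a stable cut $S$ with $u$ and $v$ in different components of $G-S$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:count}
Let $G$ be connected with no stable cut, and let $D\ne V$ be a nonempty connected set.
\begin{enumerate}
\item We have $e(D)+|\partial D|\ge 2|D|-1$.
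\item If $I\subseteq N(D)$ is stable and $D\cup I\neq V$, then $\inc(D)\ge 2|D|-1+|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V\setminus D$ to a single vertex $x$. The resulting simple graph has $e(D)+|\partial D|$ edges, and a stable cut of it avoiding $x$ would be a stable cut of $G$. So (a) follows from Theorem~\ref{thm:known}(b). For (b), apply (a) to $D\cup I$ and use $e(D\cup I)+|\partial(D\cup I)|\le \inc(D)+|I|$.
\end{proof}

An \emph{atom} is a connected graph with at most $2n-2$ edges and treewidth at least five that has no NAC-colouring and in which no cut is a clique. An atom has no stable cut either, so it is $3$-connected.

\begin{lemma}\label{lem:atom}
Let $G$ be connected, with at most $2n-2$ edges and no NAC-colouring. Then $e(U)\le 2|U|-2$ for every nonempty $U\subseteq V$. If $G$ has treewidth at least five, then it contains an atom of the same treewidth.
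\end{lemma}

\begin{proof}
If $|U|\ge2$, then Lemma~\ref{lem:count}(b) with $|I|=1$ gives $\inc(C)\ge2|C|$ for each component $C$ of $G-U$. The first statement follows.

Suppose that a clique $Q$ is a cut, so $|Q|\geq2$. For some component $C$ of $G-Q$, the connected graph $G[C\cup Q]$ has the same treewidth as $G$. A NAC-colouring of this graph would be constant on the edges of $Q$, and would extend to $G$ by giving all remaining edges that colour. So it has none, and we conclude by induction.
\end{proof}

The \emph{gain} of a nonempty set $X\subseteq V$ is
\[
g(X)=\inc(X)-|N(X)|-2|X|.
\]
A single vertex has gain $-2$, and for $y\in N(X)$ we have
\begin{equation}\label{eq:step}
g(X+y)=g(X)+|N(y)\cap N(X)|-1.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $G$ be an atom.
\begin{enumerate}
\item If $C$ is a nonempty connected set with $N[C]\ne V$, then $\inc(C)\ge2|C|+1$.
\item If $Z\neq\varnothing$, then $c(G-Z)\le2|Z|$ and $-2|Z|\le g(Z)\le c(G-Z)-2$. At most $4|Z|$ vertices outside $Z$ have two or more neighbours in $Z$.
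\item If $X_1,X_2$ are nonempty separated sets and $K=V\setminus(X_1\cup X_2)$ is connected, then $g(X_1)+g(X_2)\le-3$.
\item There is no triangle $abc$ in which each of $b,c$ has degree three and is incident with a bar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cut $N(C)$ is not a clique, so Lemma~\ref{lem:count}(b) applies with $|I|=2$.

(b) If $c(G-Z)\ge2$, summing (a) over the components gives the first bound. By Lemma~\ref{lem:count}(a),
\[
2n-2\ge g(Z)+2|Z|+\sum_{C}\bigl(e(C)+|\partial C|\bigr)\ge g(Z)+2n-c(G-Z),
\]
where $C$ runs over the components of $G-Z$. Finally, $g(Z)+2|Z|$ is at least the number of vertices outside $Z$ with two or more neighbours in $Z$.

(c) Let $H$ be the simple graph obtained by identifying each $X_i$ to a vertex $x_i$. A stable cut of $H$ separating $x_1$ from $x_2$ would be a stable cut of $G$. Hence some rigid component of $H$, with vertex set $R$, contains both $x_1$ and $x_2$. As they are non-adjacent, $R$ meets $K$. Each component $C$ of $H-R$ therefore has a neighbour $u\in K\cap R$. Lemma~\ref{lem:count}(a), applied to $C+u$, shows that at least $2|C|$ edges of $H$ meet $C$. So $H$ has at least $2|V(H)|-3=2|K|+1$ edges. Now use
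\[
|E(G)|=|E(H)|+g(X_1)+g(X_2)+2|X_1|+2|X_2|.
\]

(d) Let the bars be $bb'$ and $cc'$. Then $b'\ne c'$, and neither is adjacent to $a$. The cut $\{a,b',c'\}$ is not stable, so $b'c'$ is an edge. The graph $G-\{b,c\}$ is connected, has at most $2(n-2)-3$ edges and has treewidth at least three. By Theorem~\ref{thm:old} it has a NAC-colouring. By symmetry, we may take the coordinates to be $a=(x_0,y_0)$, $b'=(x_1,y)$ and $c'=(x_2,y)$. Writing $*$ for a new value each time, set
\[
(b,c)=\begin{cases}
\bigl((*,y),(*,y)\bigr)&\text{if }y_0=y,\\
\bigl((x_1,y_0),(x_2,y_0)\bigr)&\text{if }y_0\ne y\text{ and }x_0\notin\{x_1,x_2\},\\
\bigl((x_0,*),(x_0,y)\bigr)&\text{if }y_0\ne y\text{ and }x_0=x_1.
\end{cases}
\]
The case $x_0=x_2$ is symmetric to the last one. This gives a NAC-colouring of $G$, a contradiction.
\end{proof}

\section{Hoops}\label{sec:hoops}

In this section and the next, $G$ is an atom. A \emph{hoop} is the vertex set $Y$ of an induced path of triangle edges with $g(Y)\ge-1$.

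To handle vertices that lie in many hoops, we also need a relative version. Let $Z\ne\varnothing$, and let $G/Z$ be the simple graph obtained by identifying $Z$ to a vertex $z$. A set $U\subseteq V\setminus Z$ is \emph{$Z$-simple} if none of its vertices has two neighbours in $Z$. In that case we identify the edges of $G/Z$ meeting $U$ with the corresponding edges of $G$, and we have
\begin{equation}\label{eq:rel}
g(Z\cup U)-g(Z)=\inc(U)-|N(U)\setminus N[Z]|-2|U|.
\end{equation}
The terms triangle edge, bar and apex always refer to $G$. A \emph{$Z$-hoop} is a $Z$-simple set $W$ such that $W+z$ induces a path of triangle edges in $G/Z$ and $g(Z\cup W)>g(Z)$. Thus $W$ consists of one or two \emph{arms} leading away from $z$. Note that a set $Y$ containing a vertex $y$ is a hoop exactly when $Y-y$ is a $\{y\}$-hoop.

If $W$ is $Z$-simple and $W+z$ induces a path in $G/Z$, then every apex of an edge of this path lies outside $Z\cup W$. We use this fact repeatedly.

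\begin{lemma}\label{lem:cycle}
Let $U$ be $Z$-simple. In \textup{(b)} and \textup{(c)}, let $\Gamma$ be a cycle of $G/Z$ within $U+z$ whose edges do not form a triangle of $G$.
\begin{enumerate}
\item If an edge from $Z$ to $b\in U$ lies in two triangles, then $\{b\}$ is a $Z$-hoop.
\item If $\Gamma$ is chordless, $z$ and $u$ are distinct vertices of $\Gamma$, and $\Gamma-u$ has no bar, then $V(\Gamma)\setminus\{z,u\}$ is a $Z$-hoop.
\item If $\Gamma$ has at most one bar, then $V(\Gamma)-z$ contains a hoop or a $Z$-hoop. If moreover $z\notin V(\Gamma)$, it contains a hoop.
\end{enumerate}
\end{lemma}

Taking $|Z|=1$ in (a) and (b) gives two kinds of hoop, which we call \emph{basic}: an edge lying in two triangles, and a path of triangle edges obtained by deleting one vertex from a chordless cycle of length at least four.

\begin{proof}
Part (a) follows from \eqref{eq:step}. For (b), add the vertices to $Z$ one at a time, moving outwards along the arms. Each new vertex is adjacent to an apex of the edge by which it was reached. This apex is a neighbour of the current set, so the gain never decreases. The last vertex is also adjacent to $u$, which is a neighbour of the current set too. Since $\Gamma$ is chordless and not a triangle of $G$, the vertex $u$ is not that apex. So the last step increases the gain.

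For (c), take a shortest such cycle within $V(\Gamma)$. A chord $f$ splits it into two shorter cycles. If $f$ is a bar, then one of them has no other bar, contrary to minimality. If $f$ is a triangle edge, then both are triangles of $G$, and (a) applies. If there is no chord, apply (b) with $u\ne z$ an end of the bar, if there is one. When the edge $f$ or the chordless cycle avoids $z$, we obtain a basic hoop.
\end{proof}

A \emph{spine} is a path whose edges can be assigned distinct triangles containing them. A \emph{cluster} is a component of the spanning subgraph formed by the triangle edges. A shortest path in this subgraph is a spine.

\begin{lemma}\label{lem:spine}
If no subpath of a spine is a basic hoop, then the spine is induced, and no vertex outside it is joined to it by both a bar and another edge. Every cluster other than $V$ contains a basic hoop.
\end{lemma}

\begin{proof}
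Suppose the spine has a chord, and take one spanning a shortest subpath. If this subpath has two edges, then one of them lies in two triangles. Otherwise, deleting one of its ends leaves a basic hoop. Next, suppose that an outside vertex $u$ is joined to the spine by a bar $ua$, and let $b$ be the other neighbour of $u$ nearest to $a$ on the spine. As $ua$ is in no triangle, the subpath from $a$ to $b$ is a basic hoop.

Now let $T\ne V$ be a cluster containing no basic hoop. The edges leaving $T$ are bars, and by the first statement their outer ends are distinct. The red components of the partition $\{T,V\setminus T\}$ are thus stars of bars. These are induced, contrary to Lemma~\ref{lem:partition}.
\end{proof}

The bounds in Lemma~\ref{lem:basic} are strongest for sets whose deletion leaves few components, and a hoop need not be such a set. The next lemma removes this difficulty.

\begin{lemma}\label{lem:shrink}
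Let $Z,U,K$ be disjoint nonempty sets such that $K$ is connected, $U$ is $Z$-simple and $N(U)\subseteq K\cup Z$. Suppose that $U$ contains a $Z$-hoop but no hoop. Then there is $U'\subseteq U$ such that $g(Z\cup U')>g(Z)$ and $K\cup(U\setminus U')$ is connected.
\end{lemma}

\begin{proof}
Move vertices of $U\cap N(K)$ into $K$, one at a time, for as long as this leaves a $Z$-hoop in $U$. The hypotheses are preserved, and at the end every $Z$-hoop in $U$ contains $U\cap N(K)$. We show that now $U'=U$ works. Fix a $Z$-hoop $W\subseteq U$, and let $F$ be the smallest union of initial segments of its arms that contains $U\cap N(K)$.

\begin{claim}\label{cl:apex}
Let $ab$ be the edge by which an arm reaches a vertex $b\in F$. Then every apex of $ab$ lies in $K$.
\end{claim}

\begin{proof}
Otherwise some apex $q$ lies in $U\setminus W$. Consider the graph formed by the triangle edges within $U\setminus W$, and let $T$ be its component containing $q$. Since $T$ has no neighbour in $K$, the set $N(T)$ is a cut. It is not a clique, so it contains a vertex $v\notin\{a,b\}$. Either $v\in W\cup Z$, or $v$ is joined to $T$ by a bar and lies in another component $T'$. In the latter case $T'$ is not a cluster, by Lemma~\ref{lem:spine}, so a triangle edge joins it to $W\cup Z$.

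In both cases we get a path from $q$ to some $y\in W\cup Z$ that has its interior in $U\setminus W$, has at most one bar, and is not the edge $qa$ or $qb$. Let $W_b$ be the part of the arm from $b$ onwards.

If $y\in W_b$, close the path through $W_b$ and the edge $bq$. We obtain a cycle in $U$ avoiding $a$. Either it is a second triangle on $bq$, or Lemma~\ref{lem:cycle}(c) applies. So $U$ contains a hoop, a contradiction.

If $y\notin W_b$, close the path in $G/Z$ through $(W\setminus W_b)+z$ and the edge $aq$. Either this cycle is a second triangle of $G$ on $aq$, or Lemma~\ref{lem:cycle}(c) applies. So $U\setminus W_b$ contains a hoop or a $Z$-hoop. Both are impossible, because $U$ contains no hoop and $W_b$ meets $N(K)$.
\end{proof}

If $U=F$, then $U=W$ and we are done. Otherwise $\inc(U\setminus F)\ge2|U\setminus F|+1$ by Lemma~\ref{lem:basic}(a). The arms provide $|F|$ further edges. Finally, count the edges between $F$ and $K$, listing $F$ outwards along the arms. Each vertex of $N(U)\setminus N[Z]$ has an edge to its first neighbour in $F$. By Claim~\ref{cl:apex}, each $b\in F$ has an edge to an apex in $K$. This is a different edge, because the apex has a neighbour in $Z$ or earlier in $F$. Altogether
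\[
\inc(U)\ge2|U|+1+|N(U)\setminus N[Z]|,
\]
and \eqref{eq:rel} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pair}
If $U_1,U_2$ are separated sets, each containing a hoop, then $G-(U_1\cup U_2)$ is disconnected. If $Y_1,Y_2$ are separated hoops, then at least two components of $G-(Y_1\cup Y_2)$ are adjacent to both.
\end{lemma}

\begin{proof}
Suppose that $K=V\setminus(U_1\cup U_2)$ is connected. Move vertices of $U_1\cap N(K)$ into $K$ for as long as this leaves a hoop in $U_1$, and then pick $y\in U_1\cap N(K)$. The set $U_1-y$ contains a $\{y\}$-hoop but no hoop. By Lemma~\ref{lem:shrink} there is $X_1\subseteq U_1$ with $g(X_1)\ge-1$ and $K\cup(U_1\setminus X_1)$ connected. Obtain $X_2\subseteq U_2$ in the same way. These two sets contradict Lemma~\ref{lem:basic}(c).

For the second statement, let $U_i$ consist of $Y_i$ and the components adjacent only to $Y_i$.
\end{proof}

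\section{Finding short hoops}\label{sec:short}

The aim of this section is the following result.

\begin{theorem}\label{thm:short}
There is a constant $s$ with the following property. If $G$ is an atom and $D\subseteq V$ satisfies $|D|\ge s$ and $|N(D)|\le\sqrt{|D|}$, then $N[D]$ contains a basic hoop that meets $D$ and has at most $s$ vertices.
\end{theorem}

We first prove a version that allows a second outcome.

\begin{proposition}\label{prop:dichotomy}
There are constants $\ell$ and $d_0$ such that, if $|D|=d\ge d_0$ and $|N(D)|\le\sqrt d$, then either $N[D]$ contains a basic hoop that meets $D$ and has at most $\ell$ vertices, or $D$ contains at least $d^{0.9}$ disjoint basic hoops.
\end{proposition}

\begin{proof}
Choose constants $R,L,\ell,d_0$ in this order, each sufficiently large. The constants in the $O(\cdot)$ notation do not depend on them. Suppose that neither outcome holds. We show that $D$ consists almost entirely of chains of triangles joined by a matching, and then find a NAC-colouring there.

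Let $\Sigma$ be the bipartite incidence graph between $N[D]$ and the triangles with at least two vertices in $D$. We call its vertices \emph{nodes}. Every edge of such a triangle meets $D$, so it lies in no other triangle. By Lemma~\ref{lem:atom}, $\Sigma$ has $O(d)$ nodes and edges. Lemma~\ref{lem:spine} gives the following.
\begin{itemize}
\item[($*$)] A spine on at most $\ell$ vertices whose triangles belong to $\Sigma$ is induced, and no outside vertex is joined to it by both a bar and another edge.
\end{itemize}
A cycle of $\Sigma$ yields a spine that is not induced. So its vertices contain a basic hoop, and its length exceeds $\ell$.

\begin{claim}\label{cl:rank}
The graph $\Sigma$ can be made a forest by deleting at most $d/L$ edges.
\end{claim}

\begin{proof}
A graph without $k$ disjoint cycles has a set of $O(k\log k)$ vertices meeting all cycles \cite{EP}. Applying this to $\Sigma-N(D)$, we get a set $S$ of at most $d^{0.91}$ nodes such that $\Sigma-S$ is a forest. Delete the at most $3|S|$ edges inside $S$, and all but one of the edges from each tree of $\Sigma-S$ to $S$. This leaves a forest.

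A tree joined to $S$ by $a$ edges yields $\lfloor a/2\rfloor\ge(a-1)/2$ edge-disjoint paths or cycles that start and end in $S$. So if the claim fails, there are at least $d/(3L)$ of these in total, and half of them have length $O(L)$. The short ones form a multigraph on $S$ with at least $|S|^{1.09}$ edges. By the Moore bound it has a cycle of length $O(1)$. Thus $\Sigma$ has a cycle of length $O(L)<\ell$, a contradiction.
\end{proof}

Take a rooted spanning forest of $\Sigma$. Mark the ends of the edges outside it, the vertices of $N(D)$, and the vertices of $D$ with two or more neighbours in $N(D)$. Mark $O(d/L)$ further nodes so that the unmarked nodes form components of size at most $L$, and then close the marked set under lowest common ancestors. By Claim~\ref{cl:rank} and Lemma~\ref{lem:basic}(b), we have marked $O(d/L)$ nodes. Let $Z$ consist of the marked vertices and the vertices of the marked triangles.

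A \emph{piece} is a component of $\Sigma-Z$ other than a triangle contained in $Z$. Each piece is a tree with at most $L$ nodes. It has at most two neighbours in $Z$, its \emph{attachments}, and only $O(d/L)$ pieces have two. Every triangle of $G$ at a vertex of a piece belongs to that piece. A piece without attachments would thus give a cluster, and so a short basic hoop. Hence there is no such piece. By ($*$), the bars at the vertices of a piece end at distinct vertices, none of which is in the piece or is an attachment.

Call a triangle edge $bc$ \emph{braced} if there is a $4$-cycle $bcc'b'$ in which $bb'$ and $cc'$ are bars.

\begin{claim}\label{cl:primary}
There is a matching of braced edges in $D\setminus Z$ that covers all but $O(d/L)$ vertices of $D$ and has an edge in all but $O(d/L)$ triangles of $\Sigma$.
\end{claim}

\begin{proof}
Let $abc$ be a triangle of a piece that is not on a path of $\Sigma$ through the piece between two attachments, and let $a$ be its vertex nearest to the attachments. Partition $V$ into the branch of the piece starting at $b$, the branch starting at $c$, and the rest. The red components are stars of bars, and the triangle $abc$ together with the bars at $b$ and $c$. By Lemma~\ref{lem:partition} the latter is not induced, so $bc$ is braced. Put $bc$ in the matching.

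If the piece has two attachments $v_0,v_m$, let $v_{i-1}p_iv_i$, for $1\le i\le m$, be the triangles between them. Given $i\le j-2$, partition $V$ into the branch starting at $p_i$, the branch starting at $p_j$, the portion of the piece between the $i$th and $j$th triangles (including $v_i$ and $v_{j-1}$), and the rest. The same reasoning shows that $p_iv_i$ or $p_jv_{j-1}$ is braced. Let $i_0$ be least such that $p_{i_0}v_{i_0}$ is not braced, or let $i_0=m$ if there is no such index. Add the edges $p_iv_i$ for $i<i_0$ and $p_jv_{j-1}$ for $j\ge i_0+2$.

This misses at most three vertices and two triangles in a piece with two attachments, and nothing in the other pieces.
\end{proof}

Call the edges of this matching \emph{primary}. Their triangles account for $3d/2-O(d/L)$ edges. Since $e(N[D])\le2d+2\sqrt d$, at most $d/2+O(d/L)$ bars meet $D$. On the other hand, each end of a primary edge is incident with a bar. Call such an end \emph{plain} if it is incident with exactly one bar. It follows that all but $O(d/L)$ vertices of $D$ are plain, and that all but $O(d/L)$ of the ends of bars meeting $D$ are at plain vertices.

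A \emph{tip} is a vertex of degree one in $\Sigma$. By Lemma~\ref{lem:basic}(d), no triangle has two plain tips. So after deleting the tips and the isolated nodes from $\Sigma$, only $O(d/L)$ nodes have degree at most one. By Claim~\ref{cl:rank}, the degrees of the nodes that then have degree at least three sum to $O(d/L)$.

Call a vertex \emph{regular} if it is plain and lies in at most two triangles, each of which has a primary edge and exactly one tip. By the last two paragraphs, only $O(d/L)$ vertices of $D$ are irregular, and only $O(d/L)$ edges join regular to irregular vertices. Regular vertices have degree at most five, and $L$ is large in terms of $R$. Hence some ball of radius $R$ in $G$ consists of regular vertices. The rest of the proof takes place within a bounded distance of its centre.

Here the triangles form \emph{chains} $\dots,\tau_1,\tau_2,\dots$, where $\tau_i=v_{i-1}p_iv_i$ has tip $p_i$. The primary edges form a perfect matching, so we may direct each chain so that the primary edge of $\tau_i$ is $p_iv_i$. Let $\mu(v)$ be the other end of the bar at $v$. Then $\mu$ maps braced edges to braced edges. By ($*$), no bar joins two vertices of a chain segment of bounded length. Call $\tau_i$ \emph{free} if $v_{i-1}p_i$ is not braced.

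\begin{claim}\label{cl:free}
Among any ten consecutive triangles $\tau_1,\dots,\tau_{10}$, one is free.
\end{claim}

\begin{proof}
Otherwise all edges of the path $P=v_0p_1v_1\cdots p_{10}v_{10}$ are braced, and $\mu(P)$ is a path in a chain. Suppose that an edge $u'v'$ of $\mu(P)$, other than the first or last, contains no tip. Let $p'v'$ be the primary edge of its triangle. Then a triangle edge joins $\mu(p')$ to the inner vertex $\mu(v')$ of $P$. So $p'$ lies on $\mu(P)$, and it must be an end. It follows that tips and non-tips alternate on $\mu(P)$ from $\mu(v_1)$ to $\mu(v_9)$.

If the vertices $\mu(v_i)$ are the tips, then $\{v_3,v_6,\mu(p_3),\mu(p_6)\}$ is a stable cut. If the vertices $\mu(p_i)$ are the tips, let $X=\{v_3,p_4,v_4,p_5,v_5\}$, and partition $V$ into $\{p_3,\mu(p_3)\}$, $\{p_6,\mu(p_6)\}$, $X\cup\mu(X)$ and the rest. The red edges form four disjoint triangles, contrary to Lemma~\ref{lem:partition}.
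\end{proof}

If $\tau$ is free, then its tip $p$ lies in only one braced edge, and hence so does $\mu(p)$. Thus $\mu$ maps the primary edge of $\tau$ to the primary edge of a triangle $\tau^*$. The third vertices of $\tau$ and $\tau^*$ are not joined by a bar, again because $\tau$ is free.

Take a free triangle $\tau$. Further along its chain, choose a free triangle $\sigma$ at distance at least six from $\tau$ and $\tau^*$. Further along the chain of $\tau^*$, choose a free triangle $\rho$ at distance at least six from $\tau^*$, from $\sigma^*$, and from the segment between $\tau$ and $\sigma$. By Claim~\ref{cl:free} and the degree bound, a bounded number of steps suffices for these choices. The two chain segments are disjoint by ($*$). We \emph{select} triangles as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma^*$ is not between $\tau^*$ and $\rho$, select $\tau,\tau^*,\sigma,\rho$.
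\item If it is, and a bar joins the tips of $\sigma$ and $\sigma^*$, select $\tau,\tau^*,\sigma,\sigma^*$.
\item Otherwise select $\tau,\tau^*,\sigma,\sigma^*,\rho$.
\end{enumerate}
Partition $V$ as follows. Each selected tip is a part. Each stretch of a chain between consecutive selected triangles, including its two end vertices, is a part. The remaining vertices form the \emph{outer} part. Then merge parts along the two bars between $\tau$ and $\tau^*$, and, if $\sigma^*$ is selected, along the two bars between $\sigma$ and $\sigma^*$.

Each selected triangle still meets three different parts. Indeed, at $\tau,\tau^*$ we either merge the two tips and merge the two first stretches, or merge each tip with the first stretch of the other chain. At $\sigma,\sigma^*$, in case (ii) we merge the two tips. In case (iii) we merge the tip of $\sigma$ with the stretch between $\sigma^*$ and $\rho$, and the tip of $\sigma^*$ with the outer part.

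So the red edges are the edges of the selected triangles and some bars, and no red bar joins two selected triangles. Each nontrivial red component is therefore a single bar, or a selected triangle with pendant bars. A triangle at which we merged has at most one red bar, so its component is induced. The other selected triangles are $\rho$ in cases (i) and (iii), and $\sigma$ in case (i). Write such a triangle as $v_{i-1}p_iv_i$. By our choices and ($*$), both $v_i$ and $\mu(v_i)$ lie in the outer part. So only the bars at $v_{i-1}$ and $p_i$ can be red, and the component is induced because the triangle is free. By Lemma~\ref{lem:partition}, $G$ has a NAC-colouring, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume that $d_0$ is large. Let $s=\max\{\ell,d_0^4\}$. Passing to a subset, assume that $D$ is minimal subject to $d=|D|\ge d_0$ and $|N(D)|\le\sqrt d$. By Proposition~\ref{prop:dichotomy}, we are done unless $d>d_0^4$ and $D$ contains $d^{0.9}$ disjoint hoops. Half of these have at most $r=2d^{0.1}$ vertices. Any $t$ of the latter span at most $2rt$ edges, so we can choose $M\ge d^{0.8}/20$ of them that are pairwise separated.

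Suppose that for each pair $Y,Y'$ of these, some component $C(Y,Y')$ of $G-(Y\cup Y')$ is adjacent to both and has fewer than $d^{0.3}$ vertices in $D$. Choose $t=\lceil5r\rceil$ of the hoops at random. The probability that the component of some chosen pair contains a third chosen hoop is $O(t^3d^{0.3}/M)<1$. For a choice where this does not happen, deleting the chosen hoops leaves at least $\binom t2>2rt$ components. This contradicts Lemma~\ref{lem:basic}(b).

By Lemma~\ref{lem:pair}, there is therefore a set $S$ with $|S|\le2r$ such that two components of $G-S$ each have at least $d^{0.3}$ vertices in $D$. Let $C$ be one of them, and put $D_1=D\cap C$ and $D_2=D\setminus(C\cup S)$. Both sets have size at least $d^{0.3}\ge d_0$, and
\[
|N(D_1)|+|N(D_2)|\le\sqrt d+4r<d^{0.15}+\sqrt{d-2r-d^{0.3}}\le\sqrt{|D_1|}+\sqrt{|D_2|}.
\]
So one of them contradicts the minimality of $D$.
\end{proof}

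\section{NAC-colourings of graphs with large treewidth}\label{sec:main}

We use two standard tools. A \emph{bramble} is a family of connected vertex sets, no two of which are separated.

\begin{theorem}[\cite{ST}]\label{thm:bramble}
A graph of treewidth $k$ has a bramble such that every set meeting all its members has more than $k$ vertices.
\end{theorem}

\begin{theorem}[Important separators, \cite{Marx,CLL}]\label{thm:important}
Given vertices $r,t$ of a graph $H$ and an integer $k$, there is a family of at most $4^k$ sets of size at most $k$ separating $r$ from $t$, with the following property. For every set $S$ of size at most $k$ separating $r$ from $t$, the component of $r$ in $H-S$ is contained in the component of $r$ in $H-S'$ for some $S'$ in the family.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:atom}, it suffices to derive a contradiction from an atom $G$ whose treewidth is sufficiently large in terms of $s$. Put $m=4s$ and $\kappa=ms$.

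Take a bramble as in Theorem~\ref{thm:bramble}, and let $\Omega$ be a smallest set meeting all its members. If $|S|<|\Omega|$, then exactly one component $B(S)$ of $G-S$ contains a member. We call the other components \emph{small}. The set $S\cup(\Omega\cap B(S))$ also meets all members, so at most $|S|$ vertices of $\Omega$ lie outside $B(S)$.

\begin{claim}\label{cl:closure}
There is a constant $\lambda$ such that for each $Y\subseteq V$ with $|Y|\le s$ there is $A\subseteq V$ with $|N(A)|\le\lambda$ and $|A\cap\Omega|\le\lambda$ that has the following property. Whenever $|S|\le\kappa$, every small component of $G-S$ that meets $Y$ is contained in $A$.
\end{claim}

\begin{proof}
Join a new vertex $t$ to each vertex of $\Omega$ by a path of length two. A small component $C$ as in the claim is cut off from $t$ by $S$ and the midpoints of the paths from $C\cap\Omega$. These are at most $2\kappa$ vertices. Apply Theorem~\ref{thm:important} with $k=2\kappa$ to each $r\in Y$, and let $A$ consist of the vertices of $G$ in the resulting components. Each such component has at most $2\kappa$ neighbours and at most $2\kappa$ vertices of $\Omega$. So $\lambda=2\kappa s4^{2\kappa}$ suffices.
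\end{proof}

Let $Z_1=\varnothing$. Given $Z_i$, let $D_i=B(Z_i)$, and use Theorem~\ref{thm:short} to find a basic hoop $Y_i\subseteq N[D_i]$ that meets $D_i$ and has at most $s$ vertices. Let $A_i$ be the set given by Claim~\ref{cl:closure} for $Y_i$, and put $Z_{i+1}=Z_i\cup Y_i\cup N(A_i)$. Since $\Omega$ is large, we can continue for any prescribed number of steps, keeping $|D_i\cap\Omega|>\lambda$. If $N(X)\subseteq Z_j$, then the connected set $D_j$ is either contained in $X$ or separated from it. Hence
\begin{equation}\label{eq:avoid}
\text{if }N(X)\subseteq Z_j\text{ and }|X\cap\Omega|\le\lambda,\text{ then }Y_j\cap X=\varnothing.
\end{equation}
In particular, $Y_j\cap A_i=\varnothing$ for $i<j$.

Each $Y_j$ has a vertex outside all earlier hoops. By the sunflower lemma \cite{ER}, there are a large index set $J$ and a set $Z$ such that $Y_i\cap Y_j=Z$ for all distinct $i,j\in J$. After discarding the first index, we have $Z\subseteq Z_i$ and $P_i:=Y_i\setminus Z\ne\varnothing$ for all $i\in J$. The \emph{petals} $P_i$ are disjoint and $|N(A_i)|\le\lambda$. So, thinning $J$ greedily, we may assume that $P_j\cap N(A_i)=\varnothing$ for $i<j$ in $J$. For $I\subseteq J$, write $Y_I=\bigcup_{i\in I}Y_i$.

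\begin{claim}\label{cl:big}
If $I\subseteq J$, $|I|=m$ and $l\in J\setminus I$, then $P_l\subseteq B(Y_I)$.
\end{claim}

\begin{proof}
Suppose that a small component $C$ of $G-Y_I$ meets $P_l$. Then $C\subseteq A_l$. For $j\in I$ with $j>l$, the petal $P_j$ avoids $N[A_l]$, so it contains no neighbour of $C$. Hence $N(C)\subseteq Z_l$, and \eqref{eq:avoid} gives $Y_l\cap C=\varnothing$, a contradiction.
\end{proof}

Define a graph on $J$ as follows. Join two indices if their petals are adjacent. Also, for each component of $G-Y_J$ adjacent to two or more petals, join the indices of two of them. By Lemmas~\ref{lem:atom} and~\ref{lem:basic}(b), this graph has at most $4s|J|$ edges, so it has a large stable set. Discard from this set each $i$ for which a vertex with two or more neighbours in $Z$ lies in $P_i$, or in a component of $G-Y_J$ adjacent to $P_i$ and to no other petal. By Lemma~\ref{lem:basic}(b), at most $4s$ indices are discarded. Let $I$ consist of $m$ of the remaining ones, and fix $l\in J\setminus I$.

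Let $K=B(Y_I)$. By Claim~\ref{cl:big}, each small component of $G-Y_I$ is a component of $G-Y_J$, so it is adjacent to at most one petal. For $i\in I$, let $U_i$ be the union of $P_i$ and the small components adjacent to it. The sets $U_i$ are pairwise separated, and $N(U_i)\subseteq K\cup Z$.

The set $K\cup Z=K\cup Y_l$ is connected, and each $U_i$ is a union of components of $G-(K\cup Z)$. So deleting any two of the sets $U_i$ leaves a connected graph. By Lemma~\ref{lem:pair}, at most one of them contains a hoop. In particular, $Z\ne\varnothing$. By the choice of $I$, each $U_i$ is $Z$-simple.

Next, each $P_i$ with $i\in I$ contains a $Z$-hoop. If $Y_i$ is an edge in two triangles, this is Lemma~\ref{lem:cycle}(a). Otherwise $Y_i$ is obtained by deleting a vertex $u$ from a chordless cycle $\Gamma$ of length at least four. Let $\Pi$ be a component of $\Gamma-Z$ that meets $P_i$. It is not a single vertex, since $P_i$ is $Z$-simple. So $\Pi$ is $Z$-simple, and $\Pi+z$ induces a chordless cycle of $G/Z$ whose edges belong to $\Gamma$. Now apply Lemma~\ref{lem:cycle}(b), deleting $u$ if $u\in\Pi$ and any vertex of $\Pi$ otherwise.

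Thus Lemma~\ref{lem:shrink} applies to $m-1$ of the sets $U_i$. Let $X$ be the union of $Z$ and the resulting sets $U_i'$. As these sets are pairwise separated, \eqref{eq:rel} gives $g(X)\ge g(Z)+m-1$. Every component of $G-X$ other than the one containing $K$ is a component of $G-Z$, so $c(G-X)\le c(G-Z)\le2s$. By Lemma~\ref{lem:basic}(b),
\[
2s-1=-2s+m-1\le g(X)\le c(G-X)-2\le2s-2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
In linear time, Bodlaender's algorithm \cite{Bod} either finds a tree decomposition of width at most $w$ or reports that there is none. In the second case the answer is yes by Theorem~\ref{thm:main}. In the first case, the NAC-colourings can be counted in linear time \cite{LL}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} settles the decision problem, but unlike Theorem~\ref{thm:old} it does not list the graphs without a NAC-colouring. The constant $w$ given by the proof is also very large. A wheel has $2n-2$ edges, treewidth three and no NAC-colouring, so $w\ge3$. We know of no example of larger treewidth, and we ask whether $w=3$ suffices.

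We expect that for every fixed $k$, the connected graphs with at most $2n+k$ edges and no NAC-colouring have bounded treewidth. Our argument does not reach $2n-1$ edges. At that count the bound in Lemma~\ref{lem:basic}(c) becomes $-2$, which two hoops no longer violate.

Finally, the corresponding problem for stable cuts in graphs with $2n-2$ edges, also raised in \cite{CGHHLN}, remains open. The colourings that we obtain from Lemma~\ref{lem:partition} need not come from stable cuts, as the $3$-prism shows.

\begin{thebibliography}{99}\small

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25 (1996), 1305--1317.

\bibitem{CY} G.~Chen and X.~Yu. A note on fragile graphs. \emph{Discrete Math.} 249 (2002), 41--43.

\bibitem{CLL} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55 (2009), 1--13.

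\bibitem{CGHHLN} K.~Clinch, D.~Garamv\"olgyi, J.~Haslegrave, T.~Huynh, J.~Legersk\'y and A.~Nixon. Stable cuts, NAC-colourings and flexible realisations of graphs. arXiv:2412.16018.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{Gar} D.~Garamv\"olgyi. Global rigidity of (quasi-)injective frameworks on the line. \emph{Discrete Math.} 345 (2022), 112687.

\bibitem{GLS} G.~Grasegger, J.~Legersk\'y and J.~Schicho. Graphs with flexible labelings. \emph{Discrete Comput. Geom.} 62 (2019), 461--480.

\bibitem{LL} P.~La\v{s}tovi\v{c}ka and J.~Legersk\'y. Flexible realizations existence: NP-completeness on sparse graphs and algorithms. arXiv:2412.13721.

\bibitem{LP} V.~B. Le and F.~Pfender. Extremal graphs having no stable cutsets. \emph{Electron. J. Combin.} 20(1) (2013), \#P35.

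\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351 (2006), 394--406.

\bibitem{RR} J.~Rauch and D.~Rautenbach. Revisiting extremal graphs having no stable cutsets. \emph{Electron. J. Combin.} 32(4) (2025), \#P4.25.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{Tut} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13 (1963), 743--767.

\end{thebibliography}
\end{document}
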